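# Safe and Convergent Learning in Constrained MDPs at the Minimax Rate

Claude

*Autonomous unpublished manuscript*

## Abstract

We study episodic constrained Markov decision processes with unknown transitions and bandit feedback, and ask what can be guaranteed for the policy deployed in each episode. Suppose there are $S$ states, $A$ actions, horizon $H$, a fixed number of constraints, and a known policy that satisfies the constraints with margin $\zeta$. We give an algorithm whose Markov policy in episode $t$ is feasible and has optimality gap $\tilde O(\frac H\zeta\sqrt{H^3SA/t})$ plus a term of order $1/t$, with high probability for all $t$ at once. We prove a matching lower bound, and we make no reachability assumption. To our knowledge, this is the first minimax-optimal last-iterate guarantee for constrained MDPs. It also shows that the minimax regret of safe exploration is $\tilde\Theta(H^{5/2}\sqrt{SAT}/\zeta)$ for large $T$, which improves the best previous bound by a factor $\sqrt S$. The algorithm adapts the vanishing regularization that Cai, Luo, Wei and Zheng used for zero-sum games. Here the regularizer also prevents the policy from overfitting the estimated transitions.

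## 1 Introduction

An agent that learns under constraints is judged by the policies it actually runs. A controller that exceeds a safety limit in half of the episodes is unacceptable even if it meets the limit on average. Yet most of the theory of constrained Markov decision processes (CMDPs) concerns cumulative regret, or a mixture of policies returned after training. Such guarantees allow individual policies to be poor, and the iterates of Lagrangian methods do oscillate [MOV+23].

We look for an algorithm that plays one Markov policy per episode and has three properties.

- **Safe:** every deployed policy satisfies the constraints.
- **Convergent:** the optimality gap of the policy deployed in episode $t$ has a bound that tends to zero and holds for all $t$ at once.
- **Statistically optimal:** this bound matches what any method can achieve after $t$ episodes, even one that explores without restriction and only has to output a feasible policy at the end.

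These requirements conflict. The learner must test alternatives, but no episode can be spent on a test that is infeasible or far from optimal.

Two questions have remained open, as far as we know. The first is the optimal last-iterate rate for a CMDP with unknown dynamics. The second is the minimax regret of safe algorithms, where the best upper bound exceeds the known lower bound by at least $\sqrt S$ [YLOL25]. We answer both for any fixed number of constraints.

### 1.1 Our Contributions

- We give a safe algorithm with last-iterate rate $\tilde O(\frac H\zeta\sqrt{H^3SA/t})$, up to a lower-order term (Section 4). In $t$ episodes it solves $O(H\log t)$ concave programs, each with at most $HSA$ variables. If no safe policy is supplied, the same rate holds and violations are confined to an initial period of polynomial length.
- We show that this rate is optimal in $H,S,A,\zeta$ and $t$, up to logarithmic factors (Section 5). The same holds for the resulting regret bound.

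With $m$ constraints, our upper bound carries a factor $\sqrt{\min\{m+1,S\}}$. We do not show that this factor is necessary.

**Table 1.** Algorithms that are feasible in every episode, given a policy with margin $\zeta$. Entries are for one constraint and omit logarithmic factors and lower-order terms.

| Algorithm | Regret in $T$ episodes | Gap in episode $t$ |
|---|---|---|
| [LZK+21] | $H^3S^{3/2}\sqrt{AT}/\zeta$ | none shown |
| [BHK+22] | $H^3S\sqrt{AT}/\zeta$ | none shown |
| [YLOL25] | $H^{5/2}S\sqrt{AT}/\zeta$ | none shown |
| **Algorithm 2** | $H^{5/2}\sqrt{SAT}/\zeta$ | $H^{5/2}\sqrt{SA/t}/\zeta$ |
| **Lower bound** | $H^{5/2}\sqrt{SAT}/\zeta$ | $H^{5/2}\sqrt{SA/t}/\zeta$ |

Our starting point is the method of Cai, Luo, Wei and Zheng [CLWZ23]. They run mirror descent on a regularized objective and let the regularization vanish. Each step then contracts a divergence to a slowly moving target, so old estimation errors are forgotten and every iterate is controlled. We apply this mechanism to occupancy measures, with the log-barrier as regularizer.

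## 2 Related Work

### 2.1 Cumulative guarantees and safe exploration

Efroni, Mannor and Pirotta [EMP20] proved $\sqrt T$ bounds on regret and violation using optimistic linear programs. Stradi et al. [SCMG25] obtained such bounds by policy optimization, without cancellation between episodes. The algorithms in Table 1 achieve zero violation through pessimistic constraints. Their confidence bounds cover all policies at once, which costs at least a factor $\sqrt S$.

When only the final output must be feasible, near-optimal sample complexity is known with a generative model [VYS22] and online [LLY25]. These results do not control the policies used during learning.

### 2.2 Last-iterate guarantees

Ding et al. [DWZR23] proved last-iterate convergence of regularized primal-dual methods given policy evaluation. For unknown models, this approach gives regret $T^{0.93}$ without cancellation [MAC+24], and regret $T^{5/6}$ with nearly constant violation [ZWH26]. Tran et al. [THL+26] derive last-iterate guarantees for structured CMDPs from the regularized saddle point. We know of no result in this line that attains the minimax rate.

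For unconstrained MDPs, Liu et al. [LLWY24] obtain a $t^{-1/2}$ guarantee for every episode by eliminating deterministic policies, which is computationally inefficient.

### 2.3 Techniques from other works

- The log-barrier gives last-iterate guarantees in matrix games [FMK+26, HLLZ26]. The second of these papers also solves an estimated regularized problem at infrequent updates.
- Our induction over epochs resembles that of [SX22] for contextual bandits. Log-barriers on occupancy measures appear in [LLWZ20].
- Restricting a model to transitions known with multiplicative accuracy comes from work on batched reinforcement learning [QYMW22, ZJZJ22].
- The total variance argument is from [AMK13]. Replacing one row of an empirical model by a scalar on a grid is from [AKY20], and was used for CMDPs in [VYS22].

## 3 Preliminaries

**Basic Notations.** We write $[n]=\{1,\dots,n\}$ and $[y]_+=\max\{y,0\}$. A *pair* is $x=(h,s,a)$, and there are $D=HSA$ pairs. A *transition* is $(x,s')$. The notation $O(\cdot)$ hides absolute constants, and $\tilde O(\cdot)$ also hides logarithms.

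**Constrained MDPs.** Each episode starts at a fixed state $s_1$ and lasts $H$ steps. At pair $x$, the learner observes a next state drawn from $P(\cdot|x)$ and $m+1$ utilities in $[0,1]$ with means $u_0(x),\dots,u_m(x)$. The law of this observation depends only on $x$ and is unknown. Let $V_i^\pi$ be the expected total of utility $i$ under policy $\pi$. Given thresholds $b_i$, the optimal value is
$$V^\star=\max\{V_0^\pi:\ V_i^\pi\ge b_i\text{ for all }i\in[m]\}.$$
It is attained by a randomized Markov policy $\pi^\star$ [Alt99].

**Assumption 1 (Slater condition).** The learner knows $\zeta\in(0,H]$ such that some Markov policy $\pi^\circ$ has *margin* $\zeta$, meaning $V_i^{\pi^\circ}\ge b_i+\zeta$ for all $i\in[m]$. We put $\Lambda=H/\zeta$.

**Occupancy Measures.** A *kernel* is any nonnegative array $Q(s'|x)$. Write $d(h,s)=\sum_ad(h,s,a)$. Let $\mathcal D(Q)$ be the polytope of vectors $d\ge0$ with
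$$d(1,s)=\mathbf 1[s=s_1],\qquad d(h+1,s')=\sum_{s,a}d(h,s,a)\,Q(s'|h,s,a).$$
Each Markov policy $\pi$ generates a point $d_Q^\pi\in\mathcal D(Q)$. Conversely, $d$ is generated by *the policy of $d$*, which is $d(h,s,a)/d(h,s)$, or uniform when $d(h,s)=0$. In the analysis we extend this notation linearly to mixtures of Markov policies.

**Truncation.** For a set $K$ of transitions, let $P_K$ equal $P$ on $K$ and zero elsewhere. Under $P_K$, an episode stops at its first transition outside $K$. Put $d_K^\pi=d^\pi_{P_K}$ and $V^\pi_{i,K}=\langle d_K^\pi,u_i\rangle$. Let $\mathrm{esc}_K(\pi)$ be the probability that $\pi$ uses a transition outside $K$. Then $V^\pi_{i,K}$ increases with $K$, and
$$V_i^\pi-H\,\mathrm{esc}_K(\pi)\le V^\pi_{i,K}\le V_i^\pi. \tag{1}$$
Let $X(K)$ be the set of pairs whose state can be reached from $s_1$ through $K$. We measure how well $\pi$ covers $\mu$ by
$$\mathrm{cov}_K(\mu,\pi)=\sum_{x\in X(K)}\frac{d_K^\mu(x)}{d_K^\pi(x)} .$$

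## 4 Safe and Convergent Learning

The algorithm runs in epochs $k=0,1,\dots$. Fix $\delta\in(0,1)$ and a sufficiently large absolute constant $C$. The accuracy, regularization weight and coverage target are
$$\epsilon_k=\frac{\zeta2^{-k}}{16},\qquad \tau_k=\frac{H2^{-k}}{D},\qquad \Phi_0=\Phi_1=128H\Lambda D,\qquad \Phi_k=12D\quad(k\ge2).$$
The remaining parameters are
$$\xi=\frac1{100H^2\sqrt{SD}},\qquad M=\Big\lceil\frac{C}{\xi^2}\ln\frac{8DS}\delta\Big\rceil,\qquad \nu_k=\frac{\epsilon_k}{64H^3SD\Phi_k},$$
$$\iota_k=\ln\frac{2^{k+3}(m+1)D\Lambda}{\delta},\qquad \ell_k=C\min\{m+1,S\}\,\iota_k,$$
$$n_k'=\Big\lceil\frac{8(M+\ell_k)}{\nu_k}\Big\rceil,\qquad n_k=\Big\lceil C\ell_k\Phi_k\Big(\frac{H^2}{\epsilon_k^2}+\frac{HS}{\xi\epsilon_k}\Big)\Big\rceil .$$

Some episodes are marked as *recorded*. They maintain a set $K$ of known transitions and a coarse kernel $\tilde P$, which start as $\emptyset$ and $0$. When $(x,s')$ is recorded for the $M$-th time, it joins $K$. At that moment $\tilde P(s'|x)$ is set permanently to $M$ divided by the number of recorded visits to $x$.

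Algorithm 1 enlarges $K$ while staying close to a given policy $\pi$. Closeness is measured by the convex function
$$\mathrm{dev}_\pi(d)=\sum_{h,s,a}\big[d(h,s,a)-\pi(a|h,s)\,d(h,s)\big]_+ .$$

> **Algorithm 1: Explore$(\pi,k)$**
>
> For $j=0,\dots,H$:
>
> 1. Let $d$ maximize $\sum_{x\in X(K)}\ln d(x)$ over $\mathcal B=\{d\in\mathcal D(\tilde P):\mathrm{dev}_\pi(d)\le\epsilon_k/(2H)\}$. Let $\rho_j$ be the policy of $d$.
> 2. If $j<H$, play $\rho_j$ for $n_k'$ recorded episodes.
>
> Return $\rho_H$.

> **Algorithm 2: Constrained MDP with Bandit Feedback**
>
> **Input:** $\zeta$, $\delta$, the thresholds, and a Markov policy $\pi_0$.
>
> **Epoch 0:** Play $\pi_0$ for $n_0'$ recorded episodes. Set $\pi_1=\text{Explore}(\pi_0,0)$.
>
> **Epoch $k=1,2,\dots$:**
>
> 1. Run $\text{Explore}(\pi_k,k)$ and discard its return value.
> 2. Set $q=d^{\pi_k}_{\tilde P}$ and $p(x)=\min\{2,\ \epsilon_k/(\Phi_kq(x))\}$. Call $x$ *active* if $p(x)<2$, and put $N(x)=\lfloor n_kq(x)/4\rfloor$.
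> 3. Play $\pi_k$ for $n_k$ unrecorded episodes.
> 4. For active $x$, let $\hat u_i(x)$ and $\bar P(\cdot|x)$ be the empirical means over the first $N(x)$ visits in Line 3. Let $\hat P(s'|x)$ be the projection of $\bar P(s'|x)$ onto $[e^{-\xi}\tilde P(s'|x),\,e^{\xi}\tilde P(s'|x)]$. For other $x$, set $\hat u_i(x)=0$ and $\hat P(\cdot|x)=\tilde P(\cdot|x)$.
> 5. Let $\pi_{k+1}$ be the policy of the solution of
> $$\max_{d\in\mathcal D(\hat P)}\ \langle d,\hat u_0-p\rangle+\tau_k\sum_{x\in X(K)}\ln d(x)\quad\text{s.t.}\quad\langle d,\hat u_i-p\rangle\ge b_i+2\epsilon_k\ \ (i\in[m]). \tag{2}$$
>
> If Line 4 lacks samples or (2) has no solution, set $\pi_{k+1}=\pi_k$.

As is customary, we treat these convex programs as solved exactly.

**Comparison to Previous Works.** Let $\psi(d)=-\sum_x\ln d(x)$, let $B_\psi$ be its Bregman divergence, and put $\beta=\epsilon_k/\Phi_k<\tau_k$. Apart from the cap in $p$ and an additive constant, the objective in (2) equals
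$$\langle d,\hat u_0\rangle-(\tau_k-\beta)\,\psi(d)-\beta\,B_\psi(d,q).$$
This is a mirror step from the current policy on a regularized objective, as in [CLWZ23]. Two further difficulties arise here. The domain of the step is unknown, and its reachable part must be discovered without any bad episode. Moreover, the new policy must be certified feasible using the same data that produced it.

**Theorem 1 (Last-Iterate Convergence Rate).** Let Assumption 1 hold, and let $\pi^{(t)}$ be the Markov policy that Algorithm 2 plays in episode $t$. Put
$$L_t=\min\{m+1,S\}\ln\frac{2(m+1)D\Lambda t}{\delta},\qquad R=\Lambda^3H^8S^2D^3 .$$
With probability at least $1-\delta$, the following statements hold.

1. For all $t\ge1$,
$$V^\star-V_0^{\pi^{(t)}}\le O\left(\frac H\zeta\sqrt{\frac{H^3SA\,L_t}{t}}+\frac{HR\,L_t}{t}\right).$$
2. If $\pi_0$ has margin $\zeta$, then $\pi^{(t)}$ is feasible for all $t\geq1$.
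3. For arbitrary $\pi_0$, the policy $\pi^{(t)}$ is feasible for all $t>t_0$, where $t_0=O(RL_1)$.

For fixed $m$, summing the first statement over $t\le T$ gives regret $\tilde O(H^{5/2}\sqrt{SAT}/\zeta+HR)$. Taking $m=0$ and $\zeta=H$ gives the leading rate $\tilde O(\sqrt{H^3SA/t})$ for unconstrained MDPs. We have not optimized $R$.

### 4.1 Analysis Overview

The moving target is the mixture
$$\mu_k=(1-2^{-k})\pi^\star+2^{-k}\pi^\circ .$$
It has margin $16\epsilon_k$ and gap at most $H2^{-k}$. It appears only in the analysis.

**Step 1: Exploration Near the Current Policy.** Suppose $\pi_k$ covers $\mu_k$ inside the known region. To cover $\mu_k$ beyond that region, it suffices to redirect part of the flow that has already left it. Little flow is needed, so the change is harmless. After $H$ batches, $\mu_k$ rarely leaves the enlarged region (Lemma 4).

**Step 2: Evaluating the New Policy.** The barrier makes the solution of (2) stable in relative terms. Up to a small error, the solution depends on the samples at any one pair only through $m+1$ numbers. A union bound over these numbers replaces the union bound over all value functions and saves the factor $\sqrt S$ (Lemmas 3 and 5).

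**Step 3: Single-Step Analysis.** The optimality conditions of (2) bound the gap of $\pi_{k+1}$ and its coverage of the target together. If the old coverage is at most $\Phi_k$, the new gap is $O(H2^{-k})$ and the new coverage is at most $12D$ (Lemma 6). An epoch therefore needs about $DH^2/\epsilon_k^2$ episodes, which gives the stated rate.

## 5 Lower Bound

**Theorem 2.** There is an absolute constant $c>0$ with the following property. Let $S\ge8$, $A\ge2$, $H\ge8\log_2S$, $0<\zeta\le H/10$ and $t\ge H^3SA/\zeta^2$. Consider any learner that is given a policy with margin $\zeta$, plays $t$ unrestricted episodes, and outputs a policy, possibly a mixture. On some CMDP with one constraint, with probability at least $1/2$, the output is infeasible or has gap at least
$$c\,\frac H\zeta\sqrt{\frac{H^3SA}{t}} .$$

Taking the output to be $\pi^{(t)}$ shows that the leading term of Theorem 1 is optimal for fixed $m\ge1$. Taking it to be the uniform mixture of $\pi^{(1)},\dots,\pi^{(T)}$ shows that safe algorithms incur regret $\Omega(H^{5/2}\sqrt{SAT}/\zeta)$. The proof, in Appendix C, places the hard MDP of [DMKV21] inside the constraint.

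## 6 Conclusion and Future Directions

For a fixed number of constraints, requiring every deployed policy to be feasible and near-optimal costs only logarithmic factors and a lower-order term, compared with requiring this of the final output alone. It remains open whether the dependence on $m$ can be made logarithmic and whether the large term $HR/t$ can be removed. It would also be useful to reach the same rate with a model-free method.

## Appendix A. Auxiliary Lemmas

### A.1 The Coarse Model

**Lemma 1.** With probability at least $1-\delta/2$, both of the following hold throughout the run.

- **(E1)** $e^{-\xi/2}P\le\tilde P\le e^{\xi/2}P$ on $K$.
- **(E2)** After any batch of $n_k'$ recorded episodes of a policy $\rho$, every transition with $d_P^\rho(x)P(s'|x)\ge\nu_k$ belongs to $K$.

*Proof.* Fix a transition with probability $y=P(s'|x)>0$. The outcomes of the recorded visits to $x$ are an initial segment of an i.i.d. sequence. If (E1) fails for this transition, then one of two events occurs. Either the first $\lfloor Me^{-\xi/2}/y\rfloor$ terms contain $s'$ at least $M$ times, or the first $\lfloor Me^{\xi/2}/y\rfloor$ terms contain it fewer than $M$ times. By Chernoff's bound, each event has probability $e^{-\Omega(M\xi^2)}$. The total over all transitions is at most $\delta/4$.

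For (E2), the count of such a transition within the batch is binomial with mean at least $8(M+\ell_k)$. It falls below $M$ with probability at most $e^{-\ell_k}$. Epoch $k$ has at most $H+1$ batches, and $(H+1)DSe^{-\ell_k}\le\delta2^{-k-3}$. Summing over $k\ge0$ gives $\delta/4$. ∎

### A.2 Properties of Occupancy Measures

Call a kernel $Q$ *$K$-accurate* if $e^{-2\xi}P_K\le Q\le e^{2\xi}P_K$ entrywise. Under (E1), both $\tilde P$ and $\hat P$ are $K$-accurate.

Let $v_i^\pi(h,s)$ be the value function of $\pi$ for $u_i$ under $P_K$, with $v_i^\pi(H+1,\cdot)=0$. For $x=(h,s,a)$, define
$$f^\pi_{i,x}(s')=\mathbf 1[(x,s')\in K]\;v_i^\pi(h+1,s')\in[0,H].$$
Let $\sigma_x(f)$ be the standard deviation of $f$ under $P(\cdot|x)$. For a function $W$ with $W(H+1,\cdot)=0$, write $QW(x)=\sum_{s'}Q(s'|x)W(h+1,s')$.

**Lemma 2.** Let $Q$ be $K$-accurate and let $\pi$ be Markov.

(a) The weight of each partial trajectory under $Q$ is within a factor $\sqrt2$ of its probability under $P_K$. Hence $d_Q^\pi$ is within a factor $\sqrt2$ of $d_K^\pi$, and $\|d_Q^\pi\|_1\le2H$.

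(b) For every $d\in\mathcal D(Q)$, we have $\sum_xd(x)\big(W(h,s)-QW(x)\big)=W(1,s_1)$.

(c) For every vector $\hat u$,
$$\langle d_Q^\pi,\hat u\rangle-V^\pi_{i,K}=\sum_xd_Q^\pi(x)\Big[\hat u(x)-u_i(x)+\big\langle Q(\cdot|x)-P(\cdot|x),f^\pi_{i,x}\big\rangle\Big].$$

(d) $\sum_xd_K^\pi(x)\,\sigma_x(f^\pi_{i,x})^2\le H^2$.

*Proof.* Part (a) follows from $e^{2\xi H}\le\sqrt2$. Part (b) telescopes by the flow equations. Part (c) is (b) with $W=v_i^\pi$, combined with the Bellman equation for $v_i^\pi$.

For (d), consider the sum of the mean utilities along a stopped episode, which lies in $[0,H]$. Its variance is the sum of the second moments of its Doob martingale increments. The increments that reveal next states contribute exactly the left side of (d). ∎

### A.3 Stability of the Regularized Solution

**Lemma 3.** Let $Q$ be $K$-accurate, and obtain $Q'$ by replacing one row of $Q$ with the corresponding row of $P_K$. Let $d\in\mathcal D(Q)$ be positive on $X=X(K)$. Suppose that $\tau>0$, $W$ and $r'$ satisfy
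$$\big|r'(x)+Q'W(x)+\tau/d(x)-W(h,s)\big|\le\tau D\xi^2/H\qquad\text{for all }x=(h,s,a)\in X .$$
Let $d'$ maximize $F(y)=\langle y,r'\rangle+\tau\sum_{x\in X}\ln y(x)$ over $\mathcal D(Q')$. Then the policies $\pi$ of $d$ and $\pi'$ of $d'$ satisfy
$$\|f^\pi_{i,x}-f^{\pi'}_{i,x}\|_\infty\le S^{-1/2}\qquad\text{for all }i\text{ and all }x\in X.$$

*Proof.* Let $\phi(z)=e^z-1-z$. By Lemma 2(a) and (b), there is a constant $F_0$ such that every $y\in\mathcal D(Q')$ that is positive on $X$ satisfies
$$\Big|F(y)-F_0+\tau\sum_{x\in X}\phi\Big(\ln\frac{y(x)}{d(x)}\Big)\Big|\le2\tau D\xi^2 .$$
Take $y=d^\pi_{Q'}$. A trajectory uses the changed row at most once, so $|\ln(y/d)|\le2\xi$ on $X$. Each term of the sum is then at most $4\xi^2$. Since $F(d')\ge F(y)$,
$$\sum_{x\in X}\phi\Big(\ln\frac{d'(x)}{d(x)}\Big)\le8D\xi^2 .$$
We have $\phi(z)\ge\min\{z^2,1\}/3$, so $|\ln(d'/d)|\le5\xi\sqrt D$ on $X$. Thus $|\ln(\pi'/\pi)|\le10\xi\sqrt D$ on $X$.

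A stopped trajectory that starts in $X$ stays in $X$. Its probabilities under the two policies therefore differ by a factor of at most $e^{10H\xi\sqrt D}$. The values differ by at most $H(e^{10H\xi\sqrt D}-1)\le20H^2\xi\sqrt D\le S^{-1/2}$. ∎

## Appendix B. Last-Iterate Convergence Rate of Algorithm 2

### B.1 Part I. Exploration Near a Policy

**Lemma 4.** Assume (E1) and (E2). In a call $\text{Explore}(\pi,k)$, let $K^j$ be the known set from which $\rho_j$ is computed. Let $\mu$ be a mixture of Markov policies.

(a) For all $i$ and $j$, we have $V^{\rho_j}_{i,K^j}\ge V^\pi_{i,K^0}-\epsilon_k$.

(b) Suppose that for every $j$, the set $\mathcal B$ contains a point $d'\ge d^\mu_{\tilde P}/\Gamma$. Then $\mathrm{cov}_{K^j}(\mu,\rho_j)\le2\Gamma D$ for every $j$. If also $\Gamma\le2\Phi_k$, then $\mathrm{esc}_{K^H}(\mu)\le\epsilon_k/(16H^2)$.

(c) The hypothesis of (b) always holds with $\Gamma=4H^2/\epsilon_k$. It holds with $\Gamma=2\Phi_k$ if $\mathrm{cov}_{K^0}(\mu,\pi)\le\Phi_k$ and $\mathrm{esc}_{K^0}(\mu)\le\epsilon_k/(4H^2)$.

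*Proof.* (a) Let $d$ be the point that defines $\rho_j$. The performance difference identity under $P_{K^j}$ and Lemma 2(a) give
$$|V^{\rho_j}_{i,K^j}-V^\pi_{i,K^j}|\le H\,\mathrm{dev}_\pi(d^{\rho_j}_{K^j})\le2H\,\mathrm{dev}_\pi(d)\le\epsilon_k .$$
The claim follows because $V^\pi_{i,K^j}\ge V^\pi_{i,K^0}$.

(b) The set $\mathcal B$ has a point that is positive on $X(K^j)$: mix $d^\pi_{\tilde P}$ with a small amount of the occupancy of the uniform policy. So the maximizer $d$ is positive there, and first-order optimality gives $\sum_xd'(x)/d(x)\le D$. The coverage bound follows from Lemma 2(a).

Now take a trajectory that leaves $K^H$, and let $h_j$ be the first step at which it leaves $K^j$. Then $1\le h_0\le\dots\le h_H\le H$, so $h_j=h_{j+1}$ for some $j<H$. For that $j$, the trajectory stays in $K^j$ until it uses a transition outside $K^{j+1}$. By (E2),
$$\mathrm{esc}_{K^H}(\mu)\le\sum_{j<H}\ \sum_{(x,s')\notin K^{j+1}}d^\mu_{K^j}(x)P(s'|x)\le\sum_{j<H}S\nu_k\,\mathrm{cov}_{K^j}(\mu,\rho_j).$$
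This is at most $4HSD\Phi_k\nu_k=\epsilon_k/(16H^2)$.

(c) The function $\mathrm{dev}_\pi$ is sublinear. It vanishes on flows that follow $\pi$, and it is at most the $\ell_1$ norm on nonnegative vectors. For the first claim, take $d'=(1-1/\Gamma)d^\pi_{\tilde P}+d^\mu_{\tilde P}/\Gamma$. Its deviation is at most $2H/\Gamma=\epsilon_k/(2H)$.

For the second claim, let $Q$ be the restriction of the current $\tilde P$ to $K^0$, and set
$$f=d_Q^\mu,\qquad g=d_Q^\pi,\qquad e=d^\mu_{\tilde P}-f\ge0 .$$
The coverage assumption and Lemma 2(a) give $f\le\Gamma g$. The vector $e$ counts partial trajectories that have left $K^0$. Hence $\|e\|_1\le2H\,\mathrm{esc}_{K^0}(\mu)\le\epsilon_k/(2H)$.

Define the *source* of a vector at $(h,s)$ as its mass there minus its inflow under $\tilde P$. Then $\mathcal D(\tilde P)$ consists of the nonnegative vectors whose source is the unit mass $\chi$ at $(1,s_1)$. Define
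$$(Jy)(h+1,s')=\sum_{s,a}y(h,s,a)\,(\tilde P-Q)(s'|h,s,a),\qquad (Jy)(1,\cdot)=0 .$$
The source of $g$ is $\chi-Jg$, and the source of $e$ is $Jf$. Let $e'$ be the flow that follows $\pi$ under $\tilde P$ from the nonnegative source $J(g-f/\Gamma)$.

The vector $d'=g+e/\Gamma+e'$ has source $\chi$, so it lies in $\mathcal D(\tilde P)$. Its deviation is at most $\|e\|_1/\Gamma\le\epsilon_k/(2H)$. Finally, $d'\ge(f+e)/\Gamma=d^\mu_{\tilde P}/\Gamma$. ∎

### B.2 Part II. Evaluating the New Policy

Let $K_k$ be the known set at the start of epoch $k$. In Parts II and III we fix $k\ge1$ and abbreviate $K=K_{k+1}$, $X=X(K)$, $\epsilon=\epsilon_k$, $\tau=\tau_k$ and $\ell=\ell_k$.

Suppose (2) has a solution $d$. It is positive on $X$ and the constraints are linear. So there are multipliers $\lambda\in\mathbb R_+^m$ satisfying complementary slackness, and multipliers $W$ for the flow equations, such that
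$$W(h,s)=r(x)+\frac{\tau}{d(x)}+\hat PW(x)\quad\text{for all }x=(h,s,a)\in X, \tag{3}$$
where $r=r_\lambda:=\hat u_0-p+\sum_{i\in[m]}\lambda_i(\hat u_i-p)$.

**Lemma 5.** Condition on the history before Line 3, and suppose (E1) holds so far. With probability at least $1-\delta2^{-k-1}$, Line 4 has enough samples and
$$\big|\langle d^\pi_{\hat P},\hat u_i\rangle-V^\pi_{i,K}\big|\le\langle d^\pi_{\hat P},p\rangle+\epsilon\qquad(i=0,\dots,m) \tag{4}$$
holds for $\pi\in\{\pi^\star,\pi^\circ\}$. On the same event, (4) holds for $\pi=\pi_{k+1}$ whenever (2) has a solution with multipliers $\|\lambda\|_1\le H/\epsilon$.

*Proof.* The conditioning fixes $K,\tilde P,p$ and $N$. Generate the observations in Line 3 from independent i.i.d. sequences, one for each pair. Define the estimates at $x$ from the first $N(x)$ terms of its sequence. Estimates at different pairs are then independent.

An active pair has $q(x)>\epsilon/(2\Phi_k)$. Hence $n_kq(x)\ge8C\ell$ and $N(x)\ge n_kq(x)/8$. Its number of visits is binomial with mean at least $n_kq(x)/2$, so it is at least $N(x)$ except with probability $e^{-\ell}$.

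*Leave-one-out policies.* Put $\gamma=\tau D\xi^2/H=2^{-k}\xi^2$. Let $\lambda'$ range over a grid that approximates $[0,H/\epsilon]^m$ within $\gamma/2$ in $\ell_1$. Let $z'$ range over a grid of mesh $\gamma$ in $[-13HD/\epsilon,\,13HD/\epsilon]$.

For an active $x$ and a grid point $(\lambda',z')$, form a model as follows:

- its kernel is $\hat P$ with row $x$ replaced by $P_K(\cdot|x)$;
- its reward is $z'$ at $x$ and $r_{\lambda'}$ at all other pairs.

Take the policy that maximizes the regularized objective $F$ of Lemma 3 in this model. Let $\Pi_x$ consist of all these policies together with $\pi^\star$ and $\pi^\circ$. The set $\Pi_x$ is independent of the samples at $x$, and $\ln|\Pi_x|=O((m+1)\iota_k)$.

*Concentration.* With the claimed probability, the visit counts suffice and the following bounds hold for all active $x$, all $i$ and $s'$, and all $\pi'\in\Pi_x$. We write $N=N(x)$.
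$$|\hat u_i(x)-u_i(x)|\le\sqrt{\frac\ell N},\qquad|\bar P(s'|x)-P(s'|x)|\le\sqrt{\frac{2P(s'|x)C\iota_k}N}+\frac{C\iota_k}N, \tag{5}$$
$$\big|\langle\bar P(\cdot|x)-P(\cdot|x),f^{\pi'}_{i,x}\rangle\big|\le\sigma_x(f^{\pi'}_{i,x})\sqrt{\frac{2\ell}N}+\frac{H\ell}N. \tag{6}$$
The bounds (5) follow from the Hoeffding and Bernstein inequalities. If $m+1\le S$, then (6) follows from Bernstein's inequality and a union bound over $\Pi_x$. If $m+1>S$, then (6) follows from (5) by centering $f^{\pi'}_{i,x}$ and applying Cauchy–Schwarz.

By (5), $|\bar P-P|\le\xi P/4+3\ell/(\xi N)$ entrywise. On $K$, the projection interval in Line 4 contains $[(1-\xi/4)P,(1+\xi/4)P]$. Therefore
$$|\hat P(s'|x)-\bar P(s'|x)|\le\frac{3\ell}{\xi N}\qquad\text{for }(x,s')\in K. \tag{7}$$

*A proxy for the new policy.* Let $\pi$ be one of the policies in the statement, and let $d=d^\pi_{\hat P}$. We claim that for every active $x$ with $d(x)\ge\epsilon/(4D)$, some $\pi'\in\Pi_x$ satisfies
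$$\|f^\pi_{i,x}-f^{\pi'}_{i,x}\|_\infty\le S^{-1/2}\qquad\text{for all }i. \tag{8}$$
This is trivial for $\pi^\star$ and $\pi^\circ$. For $\pi=\pi_{k+1}$, set
$$z=r(x)+\hat PW(x)-P_KW(x).$$
We have $\|r\|_\infty\le2(1+\|\lambda\|_1)\le3H/\epsilon$. By (3), $W$ is the value function of $\pi$ under $\hat P$ for the reward $r+\tau/d$. Write $W=W_1+W_2$ for the two parts of this reward.

Lemma 2(a) gives $\hat P|W_1|(x)\le2H\|r\|_\infty$. The function $W_2$ is nonnegative. The flow passing through $x$ is dominated by $d$, so
$$d(x)\,\hat PW_2(x)\le\sum_{x'\in X}d(x')\frac{\tau}{d(x')}\le\tau D\le H .$$
Since $|\hat P-P_K|\le\hat P$, we obtain $|z|\le3H\|r\|_\infty+H/d(x)\le13HD/\epsilon$.

Round $(\lambda,z)$ to the grid. By (3) and the definition of $z$, the resulting model satisfies the hypothesis of Lemma 3 with the same $W$. This proves (8).

*Summing the errors.* Let $\Delta(x)$ be the bracket in Lemma 2(c), with $Q=\hat P$ and $\hat u=\hat u_i$. For every $x$,
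$$|\Delta(x)|\le1+(e^{2\xi}-1)H\le2 .$$
So inactive pairs satisfy $|\Delta(x)|\le p(x)$. Pairs with $d(x)<\epsilon/(4D)$ contribute at most $\epsilon/2$ in total.

For any other pair, put $f=f^\pi_{i,x}$ and let $f'$ be its proxy from (8). At row $x$,
$$\langle\hat P-P,f\rangle=\langle\hat P-\bar P,f\rangle+\langle\bar P-P,f'\rangle+\langle\bar P-P,f-f'\rangle .$$
We bound the first term by (7). We bound the second by (6), using $\sigma_x(f')\le\sigma_x(f)+1$. We bound the third by (8), using $\|\bar P-P\|_1\le\sqrt{2S\ell/N}+S\ell/N$, which follows from (5). Adding the utility error gives
$$|\Delta(x)|\le O\Big((\sigma_x(f)+1)\sqrt{\frac\ell N}+\frac{HS\ell}{\xi N}\Big)\le\frac{\epsilon\,(\sigma_x(f)+1)^2}{16H^2}+O\Big(\frac\ell N\Big(\frac{H^2}\epsilon+\frac{HS}\xi\Big)\Big).$$
The hidden constants do not depend on $C$. Since $N\ge n_kq(x)/8$, the last term is at most $\epsilon/(\Phi_kq(x))=p(x)$ when $C$ is large.

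Finally, Lemma 2(a) and (d) give $\sum_xd(x)(\sigma_x(f^\pi_{i,x})+1)^2\le8H^2$. The variance terms therefore contribute at most $\epsilon/2$, which proves (4). ∎

### B.3 Part III. Single-Step Analysis

Consider the invariant
$$\mathrm{cov}_{K_k}(\mu_k,\pi_k)\le\Phi_k,\qquad\mathrm{esc}_{K_k}(\mu_k)\le\frac{\epsilon_k}{4H^2}. \tag{$\mathrm I_k$}$$

**Lemma 6.** Assume (E1), (E2), the event of Lemma 5, and $(\mathrm I_k)$. Then $(\mathrm I_{k+1})$ holds, and
$$V^{\pi_{k+1}}_{i,K}\ge b_i+\epsilon\quad(i\in[m]),\qquad V^{\pi_{k+1}}_{0,K}\ge V^\star-3H2^{-k}.$$

*Proof.* Write $\mu=\mu_k$ and $d'=d^\mu_{\hat P}$. By Lemma 2(a), $q\ge d^{\pi_k}_{K_k}/\sqrt2$, so $\langle d^\mu_{K_k},p\rangle\le\sqrt2\,\epsilon$. The nonnegative vector $d^\mu_K-d^\mu_{K_k}$ has mass at most $H\,\mathrm{esc}_{K_k}(\mu)\le\epsilon/4$, and $p\le2$. Hence
$$\langle d',p\rangle\le\sqrt2\,(\sqrt2\,\epsilon+\epsilon/2)\le3\epsilon .$$
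Inequality (4) extends to $\mu$ by linearity. Together with (1), it gives
$$\langle d',\hat u_i-p\rangle\ge V_i^\mu-8\epsilon\qquad(i=0,\dots,m). \tag{9}$$
For $i\in[m]$ we have $V_i^\mu\ge b_i+16\epsilon$. So $d'$ satisfies each constraint of (2) with slack at least $6\epsilon$. A small perturbation of $d'$ is feasible and positive on $X$. Thus (2) has a solution $d$.

Multiply (3) by $d'$ and by $d$, sum over $x$, and apply Lemma 2(b). Subtracting the two identities yields
$$\tau\sum_{x\in X}\frac{d'(x)}{d(x)}=\tau|X|+\langle d-d',r\rangle .$$
Now use complementary slackness and (9), together with $V_0^\mu\ge V^\star-H2^{-k}$, $\tau D=H2^{-k}$ and $9\epsilon\le H2^{-k}$. We obtain
$$\tau\sum_{x\in X}\frac{d'(x)}{d(x)}+6\epsilon\|\lambda\|_1\le3H2^{-k}+\big(\langle d,\hat u_0-p\rangle-\epsilon\big)-V^\star. \tag{10}$$
The right side is at most $6H$, so $\|\lambda\|_1\le H/\epsilon$. Lemma 5 therefore applies to $\pi_{k+1}$ and gives
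$$\langle d,\hat u_i-p\rangle-\epsilon\le V^{\pi_{k+1}}_{i,K}\qquad(i=0,\dots,m).$$
For $i\in[m]$, the constraints of (2) then give $V^{\pi_{k+1}}_{i,K}\ge b_i+\epsilon$. In particular $\pi_{k+1}$ is feasible, so $V^{\pi_{k+1}}_{0,K}\le V^\star$. For $i=0$, substituting into (10) gives
$$\big(V^\star-V^{\pi_{k+1}}_{0,K}\big)+\tau\sum_{x\in X}\frac{d'(x)}{d(x)}\le3H2^{-k}=3\tau D .$$
Both terms on the left are nonnegative. This proves the value bound. With Lemma 2(a), it also gives $\mathrm{cov}_K(\mu_k,\pi_{k+1})\le6D$.

Lemma 4(b) and (c), applied to Line 1, give $\mathrm{esc}_K(\mu_k)\le\epsilon_k/(16H^2)$. Each mixture weight of $\mu_{k+1}$ is at most twice the corresponding weight of $\mu_k$. Passing to $\mu_{k+1}$ thus at most doubles both bounds, which proves $(\mathrm I_{k+1})$. ∎

### B.4 Part IV. Combining

*Proof of Theorem 1.* The events of Lemmas 1 and 5 hold in all epochs with probability at least $1-\delta$. We work on this event.

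*Starting the induction.* Apply Lemma 4 to epoch $0$ with $\mu=\mu_1$ and $\Gamma=4H^2/\epsilon_0=64H\Lambda\le2\Phi_0$. It gives
$$\mathrm{cov}_{K_1}(\mu_1,\pi_1)\le128H\Lambda D,\qquad\mathrm{esc}_{K_1}(\mu_1)\le\epsilon_0/(16H^2).$$
So $(\mathrm I_1)$ holds, and Lemma 6 applies in every epoch.

*Feasibility.* For $k\ge2$, Lemma 6 gives $V^{\pi_k}_{i,K_k}\ge b_i+\epsilon_k$. By Lemma 4(a) and (1), every policy played in epoch $k$ is feasible.

Suppose now that $\pi_0$ has margin $\zeta$. After the first batch, (E2) gives $\mathrm{esc}_K(\pi_0)\le DS\nu_0\le\epsilon_0/H$. By (1) and Lemma 4(a), every policy computed in epoch $0$ has truncated constraint values at least $b_i+\zeta-2\epsilon_0\ge b_i+\epsilon_1$. This includes $\pi_1$. A second use of Lemma 4(a) covers epoch $1$, so all episodes are feasible.

*Rate.* Lemmas 6 and 4(a) show that every policy played in epoch $k\ge2$ has gap at most $6H2^{-k}+\epsilon_k\le7H2^{-k}$. For $k\le1$ this bound is trivial.

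Let $T_k$ be the number of episodes up to the end of epoch $k$. We have $1/\epsilon_j=16\Lambda2^j/H$ and $M=O(H^4SD\,\iota_0)$. Summing the epoch lengths gives
$$T_k=(H+1)n_0'+\sum_{j=1}^k(Hn_j'+n_j)=O\big(\ell_k(\Lambda^2D4^k+R2^k)\big).$$
In particular $T_1=O(RL_1)$, which proves the third statement.

If episode $t$ lies in epoch $k$, then $2^k\le2t$, so $\ell_k=O(L_t)$. Since $t\le T_k$,
$$2^{-k}=O\Big(\Lambda\sqrt{DL_t/t}+RL_t/t\Big).$$
Multiplying by $7H$ proves the first statement. ∎

## Appendix C. Proof of Theorem 2

**The instances.** Put $G=\lfloor H/2\rfloor$. Utilities are zero except in the last $G$ steps. At the first step, action $1$ leads to an absorbing *reward state*. In each of the last $G$ steps, that state pays $u_0=1$ and $u_1=1/2-2\zeta/G\ge0$.

All other first actions lead to a waiting state. The learner leaves it at a step of its choice in $\{2,\dots,\lfloor H/4\rfloor+1\}$. It then descends a deterministic complete binary tree, the largest one with at most $S-5$ nodes. This tree has at least $\max\{2,S/8\}$ leaves.

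An *arm* consists of a leaving time, a leaf, and an action at that leaf. The number $n$ of arms satisfies $\max\{24,HSA/40\}\le n\le HSA$. Since $H\ge8\log_2S$, the arm is played before the last $G$ steps.

In instance $j$, arm $j'$ leads to a good absorbing state with probability $1/2+\alpha\mathbf 1[j'=j]$, and to a bad absorbing state otherwise. The good state pays $u_1=1$ in each of the last $G$ steps. All remaining utilities are zero. Set
$$\alpha=\tfrac18\sqrt{n/t},\qquad b_1=G/2-\zeta,\qquad\kappa=\alpha G/\zeta .$$
The assumption on $t$ gives $\alpha\le1/4$ and $\kappa\le1$. Playing any fixed arm has margin at least $\zeta$ in every instance, and we give the learner one such policy.

**Good policies identify the arm.** Suppose a policy enters the reward state with probability $y$ and plays arm $j$ with probability $w_j$. These probabilities do not depend on the instance. In instance $j$, the policy has $V_0=Gy$, and it is feasible exactly when $y\le(1+\kappa w_j)/2$.

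The optimal policy has $y=(1+\kappa)/(2+\kappa)\ge1/2+\kappa/6$. A feasible policy with $w_j\le1/6$ has $y\le1/2+\kappa/12$. Its gap is therefore at least
$$\frac{G\kappa}{12}=\frac{\alpha G^2}{12\zeta}\ge c\,\frac H\zeta\sqrt{\frac{H^3SA}t}.$$

**Identification is unlikely.** Let $\mathbb P_j$ be the law of the interaction in instance $j$, and let $\mathbb P_0$ be the law when no arm is favored. Let $N_j$ count the plays of arm $j$, so that $\sum_jN_j\le t$. The chain rule gives $\mathrm{KL}(\mathbb P_0\|\mathbb P_j)\le4\alpha^2\,\mathbb E_0N_j$.

The output policy has $w_j>1/6$ for at most five arms. By Pinsker's and Jensen's inequalities,
$$\frac1n\sum_j\mathbb P_j(w_j>1/6)\le\frac5n+\alpha\sqrt{\frac{2t}n}\le\frac5{24}+\frac{\sqrt2}8<\frac12 .$$
So in some instance $j$, the output has $w_j\le1/6$ with probability at least $1/2$. On that event it is infeasible or has the stated gap. ∎
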